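\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\A{\mathbb{A}}\def\F{\mathbb{F}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\Sp{\mathrm{Sp}}
\def\SO{\mathrm{SO}}\def\rO{\mathrm{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Op}{Op}
\def\cA{\mathcal{A}}\def\cM{\mathcal{M}}\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}\def\cU{\mathcal{U}}
\def\fin{\mathrm{fin}}\def\bk{\boldsymbol{k}}\def\be{\mathbf{e}}

\title[Siegel cusp forms at the boundary weight]{The dimensions of spaces of Siegel cusp forms at the boundary weight $k_n=n+1$}
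\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wakatsuki determined the dimension of the space of Siegel cusp forms of degree $n$ and weight $(k_1,\dots,k_n)$ for neat congruence subgroups when $k_n>n+1$. We study the remaining holomorphic discrete series, those with $k_n=n+1$. If no three of $k_1,\dots,k_{n-1}$ coincide, we prove in every degree that the dimension is his polynomial corrected by explicit finite sums over positive definite even lattices. This covers all such weights for $n\leq3$, and gives a closed formula for the geometric genus in degree three and prime level. The corrections are dimensions of spaces of modular forms of low weight, and we determine exactly when theta series span those spaces. As a consequence, the formula fails in general when three of the entries coincide.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

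Let $S_{\bk}(\Gamma)\subset M_{\bk}(\Gamma)$ be the spaces of Siegel cusp forms and modular forms of degree $n$ and weight $\bk=(k_1\geq\dots\geq k_n)$. The weight belongs to a holomorphic discrete series exactly when $k_n\geq n+1$. For neat $\Gamma$ and $k_n>n+1$, Wakatsuki \cite[Theorem 5.17]{W} expressed $\dim S_{\bk}(\Gamma)$ through special values of Shintani zeta functions. His expression is a polynomial in $\bk$, which we denote by $P_\Gamma(\bk)$. The aim of this paper is to extend his theorem to the boundary $k_n=n+1$.

The boundary contains the canonical weight $(n+1,\dots,n+1)$, for which the dimension is the geometric genus of the modular variety. For $n=1$ the answer is the classical $P_\Gamma(2)+1$. For $n=2$ there are formulas for groups of parahoric type and prime level \cite{I}, for level one \cite{P}, and for some individual groups \cite{GS,LW}. In level one there is also Ta\"ibi's algorithm \cite{T}. For general $\Gamma$, the work of Hiraga \cite{H} shows that $\dim S_{\bk}(\Gamma)-P_\Gamma(\bk)$ is an alternating sum of multiplicities of non-tempered representations. Our task is to compute those multiplicities.

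\subsection{Dimension formula}

We state the results here for the principal congruence subgroup $\Gamma_n(N)$. General groups are treated in Theorem \ref{main}.

Let $0<r<n$ and $k_1\geq\dots\geq k_r\geq n+1$. We set
\[
\bk(r)=(k_1,\dots,k_r,r,\dots,r)\in\Z^n,
\]
and we write $b_r$ for the largest number of equal entries among $k_1,\dots,k_r$. Let $\tau_r$ be the irreducible representation of the compact group $\rO(2r)$ with highest weight $(k_1-r,\dots,k_r-r)$.

For a positive definite even lattice $L$, put $D_L=L^\vee/L$. We define integers $\nu(L,\gamma)$, for $\gamma\in\rO(L)$, by the recursion
\begin{equation}\label{nu}
\sum_{M}\nu(M,\gamma)=|D_L^\gamma|^n ,
\end{equation}
where $M$ runs over the $\gamma$-stable even lattices with $L\subset M\subset L^\vee$, and $D_L^\gamma$ is the set of fixed points. Then we set
\begin{equation}\label{T}
T_r=\sum_{L}\frac1{|\rO(L)|}\sum_{\gamma\in\rO(L)}\nu(L,\gamma)\Tr\tau_r(\gamma),
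\end{equation}
where $L$ runs over the finitely many classes of positive definite even lattices of rank $2r$ and level dividing $N$. We also set $T_0=1$ and $b_0=0$.

\begin{thm}\label{t1}
Let $N>2$ and $k_n=n+1$, and let $j_0$ be the number of entries of $\bk$ equal to $n+1$. If $b_{n-1}\leq2$, then
\[
\dim S_{\bk}(\Gamma_n(N))=P_{\Gamma_n(N)}(\bk)-\sum_{j=1}^{j_0}(-1)^{j(j+1)/2}\,T_{n-j}.
\]
If $b_{n-1}=3$, then the left side is at least the right side, and it is strictly larger for some $N$.
\end{thm}

The hypothesis $b_{n-1}\leq 2$ is automatic for $n\leq3$. Theorem \ref{t1} rests on the following result.

\begin{thm}\label{t2}
Let $0<r<n$, $k_r\geq n+1$ and $d=2(n-r)+1$.

(i) If $b_r\leq d$, then for every $N\geq1$ the linear combinations of theta series in $M_{\bk(r)}(\Gamma_n(N))$ form a space of dimension $T_r$.

(ii) That space is all of $M_{\bk(r)}(\Gamma_n(N))$ for every $N$ if and only if $b_r<d$.
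\end{thm}

For $k_1=\dots=k_r=n+1$, the forms of weight $\bk(r)$ are the holomorphic differential forms of degree $rn-r(r-1)/2$ on a smooth projective model of the modular variety \cite{We1,FP}. Thus Theorem \ref{t2} also gives the Hodge numbers
\[
h^{rn-r(r-1)/2,\,0}=T_r\qquad(3r\leq2n).
\]

We do not determine $\dim S_{\bk}(\Gamma)$ when $k_n=n+1$ and $b_{n-1}\geq3$. This leaves out the canonical weight for $n\geq4$. By Theorem \ref{t2} (ii), forms other than theta series enter for all these weights, and the formula of Theorem \ref{t1} is already false in degree four and weight five.

\subsection{Explicit formula}

We write $h(\cdot)$ for the class number and $\mathrm H(\cdot)$ for the Hurwitz class number. For a prime $p$ and $a=3,4$, let $\epsilon_a=1$ if $p\equiv-1\bmod a$, and $\epsilon_a=0$ otherwise. Set
\[
A_p=\frac{p-1}{12}+\frac{\epsilon_4}2+\frac{2\epsilon_3}3,\quad
B_p=\frac{5(p-1)}{12}+\frac{\epsilon_4}2-\frac{2\epsilon_3}3,\quad
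C_p=\frac{5(p-1)^2}{288}+\frac{\epsilon_4}8-\frac{\epsilon_3}9 .
\]

\begin{thm}\label{t3}
For a prime $p\geq7$ we have
\begin{align*}
\dim S_4(\Gamma_3(p))={}&[\Gamma_3(1):\Gamma_3(p)]\Big\{\frac1{2903040}-\frac1{11520\,p^5}+\frac1{6912\,p^6}\Big\}\\
&+\frac{A_pB_p+(p^6-1)C_p}2+\frac{p^3\,\mathrm H(4p)^2}8+R_p-1 .
\end{align*}
Here $R_p=\frac12h(-p)(p^3-1)$ if $p\equiv3\bmod4$. If $p\equiv1\bmod 4$, then
\[
R_p=\frac54\zeta_{\Q(\sqrt p)}(-1)(p^9-p^4-p+1)+\frac{h(-4p)}{16}(p^6-1)-\frac{\epsilon_3h(-3p)}6(p^3+1).
\]
\end{thm}

\noindent Numerical examples of $\dim S_{n+1}(\Gamma_n(N))$.
\begin{center}
\begin{tabular}{|cc|ccc|c|}\hline
$n$&$N$&$P$&$T_2$&$T_1$&dimension\\ \hline
2&3&$-1$&&0&0\\
2&4&8&&6&15\\
3&3&1703&105&13&1820\\
3&7&186241522600&44291&171&186241567061\\ \hline
\end{tabular}
\end{center}
The second row agrees with the values $h^{2,0}=6$ and $h^{3,0}=15$ of \cite{LW}.

\subsection{Some remarks on the proof}

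Singular modular forms are known to be theta series (see \cite{F}), and Weissauer \cite{We2} studied holomorphic two-forms in degree two through binary theta series. To show that a cusp form is a theta series, we combine Arthur's classification with poles of $L$-functions. This method is due to Bergeron, Millson and M{\oe}glin \cite{BMM}. The growth of spaces of theta lifts with the level was estimated in \cite{CM}. Here we need their exact dimensions.

The main step is the local Theorem \ref{char}. We write the projector onto the congruence-fixed vectors of the Weil representation as an alternating sum of projectors attached to lattices. This is related to Waldspurger's generation results for odd $p$ \cite{Wa}, and is in the spirit of the systems of idempotents of \cite{MS}. It shows that the dimension of the fixed space in a theta lift of degree $n+u$ is a convergent Laurent series in $p^{-u}$. For large $u$ the dimension can be computed directly, and this determines the series and its value at $u=0$.

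We use Arthur's classification \cite{A2}. For the results on which it was originally conditional, see \cite{AG+} and the recent preprint \cite{HD}.

\section{Preliminaries}

\subsection{Notation}

Let $G_m=\Sp(m)$ be the split symplectic group of rank $m$, and let $G=G_n$. Let $(V,q)$ be a quadratic space of dimension $2r$, with bilinear form $(x,y)=q(x+y)-q(x)-q(y)$, orthogonal group $H$ and discriminant character $\chi=\chi_V$. A lattice $L$ is even if $q$ is integral on $L$. Its level divides $N$ if moreover $Nq$ is integral on $L^\vee$, and then $NL^\vee\subset L$.

Over $\Q_p$, let $\be$ be the standard additive character, whose kernel is $\Z_p$. The Weil representation $\omega_m$ of $G_m\times H$ acts on Schwartz functions on $V^m$, with $H$ acting linearly and
\begin{equation}\label{weil}
\begin{aligned}
\left(\begin{smallmatrix}a&0\\0&{}^ta^{-1}\end{smallmatrix}\right)\varphi(x)&=\chi(\det a)|\det a|^r\varphi(xa),\\
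\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\varphi(x)&=\be\big(\tfrac12\textstyle\sum b_{ij}(x_i,x_j)\big)\varphi(x).
\end{aligned}
\end{equation}
The element $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ multiplies the Fourier transform $\hat\varphi(\xi)$ by $\be(-\frac12\sum c_{ij}(\xi_i,\xi_j))$. For an even lattice $L$ and $a\in\Z_p^\times$, the standard properties of the Weil index give
\begin{equation}\label{gauss}
\sum_{x\in D_L}\be(aq(x))=\chi(a)\sum_{x\in D_L}\be(q(x))\neq0 .
\end{equation}

\subsection{Lattice sums for general groups}\label{general}

Let $K_0$ be an open compact subgroup of $G(\A_\fin)$, and let $\Gamma=G(\Q)\cap G(\R)K_0$. By the theory of elementary divisors, after conjugation by $G(\Q)$ we may assume that $K_0$ stabilizes $\Lambda=\Z^n\oplus t\Z^n$, where $t=\mathrm{diag}(t_1,\dots,t_n)$ with positive integers $t_i$. Choose $N$, divisible by every $t_i^3$, so that $K_0$ contains
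\[
K(N)=\{g\mid(g-1)\Lambda_p^\vee\subset N\Lambda_p\text{ for all }p\}.
\]
This is a normal subgroup of the stabilizer of $\Lambda$.

For an even lattice $L$, over $\Z$ or $\Z_p$, let $E_L$ be the space of Schwartz functions supported on $(L^\vee)^n$ and periodic under $\prod_it_iL$. It is the fixed space of the Heisenberg operators attached to $l\otimes\lambda$ with $l\in L$ and $\lambda\in\Lambda$. Hence it is stable under the stabilizers of $L$ and $\Lambda$.

We define $\nu$ and $T_r$ for $K_0$ by \eqref{nu} and \eqref{T}, replacing $|D_L^\gamma|^n$ with $\Tr(\gamma\mid E_L^{K_0})$. For $t=1$ and $K_0=K(N)$ this is the earlier definition.

\subsection{Local results}

Let $\sigma$ be an irreducible representation of $H(\Q_p)$. It is self-dual, and we put $\Theta_m(\sigma)=(\omega_m\otimes\sigma)_{H(\Q_p)}$. For an irreducible representation of $H(\Q_p)$ or $G_m(\Q_p)$, let $\ex(\cdot)\geq0$ be the largest exponent in its Langlands data. The central exponents of its Jacquet modules along maximal parabolic subgroups are at least $-\ex(\cdot)$. Induction, written $\rtimes$, and Jacquet functors are normalized. We use the following facts.

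\begin{itemize}
\item[(L1)] \cite{GT,SZ} If $\Theta_m(\sigma)\neq0$, it has finite length and a unique irreducible quotient, which determines $\sigma$. For $m\geq r$, at least one of $\Theta_m(\sigma)$ and $\Theta_m(\sigma\otimes\det)$ is nonzero, and the former is nonzero for unramified data \cite{R}. For $m\geq r$, no representation is such a quotient for two non-isometric spaces of dimension $2r$ with the same $\chi$.

\item[(L2)] \cite{Ku} The Jacquet module of $\Theta_m(\sigma)$ along $\GL(1)\times G_{m-1}$ surjects onto $\chi|\cdot|^{r-m}\otimes\Theta_{m-1}(\sigma)$. The characters of $\GL(1)$ in the kernel are $\chi$-twists of those in the Jacquet module of $\sigma$ along the stabilizer of an isotropic line.

\item[(L3)] \cite[Corollary 5.3]{AG} Let $m\geq r$. If $\sigma$ is a quotient of $\delta|\det|^e\rtimes\sigma_0$, with $\delta$ a unitary discrete series of $\GL(j)$ and $e>0$, then $\Theta_m(\sigma)$ is a quotient of $\chi\delta|\det|^e\rtimes\Theta_{m-j}(\sigma_0)$. Hence an irreducible quotient $\pi$ of $\Theta_m(\sigma)$ has $\ex(\pi)\geq\ex(\sigma)$.

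\item[(L4)] \cite[\S3.2]{AM} Let $\varrho$ be a character with $\varrho^2\neq1$, and let $\pi$ be an irreducible representation of $G_m(\Q_p)$. Then $\varrho\rtimes\pi$ has irreducible socle, and the highest $\varrho$-derivative of $\pi$ is irreducible.

\item[(L5)] \cite[\S6]{CZ} If $m>r+1$ and $|\cdot|^{\pm(m-r+1)}$ do not occur in the cuspidal support of $\sigma$, then $\Theta_m(\sigma)$ is irreducible or zero. This applies to all large $m$.
\end{itemize}

\subsection{Global results}

We write $\theta_m(\sigma)$ for the global theta lift to $G_m$.

\begin{itemize}
\item[(G1)] \cite[Theorem 1.5.2]{A2} A discrete automorphic representation $\pi$ of $G_m$ has a parameter $\psi=\boxplus_i\Pi_i[d_i]$, where the $\Pi_i$ are self-dual cuspidal representations of general linear groups. It has the same Satake parameters and infinitesimal character as $\pi$. Each $\pi_v$ lies in the packet of $\psi_v$, and the multiplicity formula holds. We have $\ex(\pi_p)<\max_id_i/2$, by \cite{M3} and the bound $1/2$ for the exponents of $\Pi_{i,p}$.

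\item[(G2)] \cite{AMR} If the infinitesimal character is regular and integral, the packet of $\psi_\infty$ is the Adams--Johnson packet. Its members are modules $A_{\mathfrak q}(\lambda)$ whose Levi subgroup is a product of unitary groups and $\Sp(c,\R)$. Here $2c+1=d_i$ for the summand containing the eigenvalue $0$.

\item[(G3)] \cite{R}, \cite[\S11]{GQT} Let $V$ be anisotropic, and let $\sigma$ be an irreducible automorphic subrepresentation on $H$. Then $\theta_m(\sigma)\neq0$ if $m\geq2r$ or if $\theta_{m-1}(\sigma)\neq0$. In the remaining cases with $m\geq r$, it is nonzero provided all local lifts are nonzero and the complete standard $L$-function of $\sigma$ does not vanish at $m-r+1$. When the lift is nonzero,
\[
L^S(s,\theta_m(\sigma)\times\chi)=L^S(s,\sigma)\prod_{|i|\leq m-r}\zeta^S(s+i)
\]
holds factor by factor.

\item[(G4)] \cite[Theorem 7.2.5]{KR}, \cite{M1,JW} Let $\pi$ be an irreducible cuspidal representation of $G_m$, and let $\chi^2=1$. Suppose that $L^S(s,\pi\times\chi)$, or the Eisenstein series attached to $\chi|\cdot|^s\rtimes\pi$, has a pole at $s=m-r+1>0$. Then $\pi$ has a nonzero theta lift to the orthogonal group of a space with character $\chi$ and even dimension at most $2r$. If this lift is cuspidal, it is irreducible and lifts back to $\pi$ \cite{M2}.
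\end{itemize}

\section{Fixed vectors in local theta lifts}\label{local}

In this section we work over $\Q_p$ and assume $m\geq n>r$. We extend the notation of Section \ref{general} to degree $m$ by setting $t_i=1$ for $i>n$. Let $K$ be the $p$-component of $K(N)$, and let $e_K$ be the average over $K$. Let $\cP$ be the set of even lattices in $V$ of level dividing $N$. It has finitely many $H$-orbits. For $L\in\cP$, let $H_L$ be the stabilizer and let $e_L$ be the orthogonal projector onto $E_L$. Until Lemma \ref{unram} we assume $p\mid N$.

\subsection{A decomposition of the projector}

Let $\cQ$ be the set of lattices on which $Nq$ is integral. For $M\in\cQ$, set
\[
c(M)=\sum_{M\subset M'\in\cQ}\mu(M,M'),
\]
where $\mu$ is the M\"obius function for inclusion of lattices. By M\"obius inversion,
\begin{equation}\label{mob}
\sum_{M_0\subset M\in\cQ}c(M)=1\qquad(M_0\in\cQ).
\end{equation}
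For $M_0\notin\cQ$ the sum is empty.

\begin{lem}\label{cone}
Suppose that $\chi$ is trivial on $1+N\Z_p$. If $c(M)\neq0$, then $M^\vee\in\cP$.
\end{lem}

\begin{proof}
The lattice $M$ is even for $q'=Nq$, with discriminant form $D=N^{-1}M^\vee/M$. Let the powers $\ell$ and $f$ of $p$ be the level and the exponent of $D$. Then $\ell=f$, or else $p=2$ and $\ell=2f$. We have $M^\vee\in\cP$ exactly when $\ell\mid N$. Assume $\ell\nmid N$. We find an isotropic $z\in D$ of order $p$ which is orthogonal to every isotropic element of order $p$.

If $\ell=f$, then $p^2\mid f$, and any nonzero $z\in(f/p)D$ will do.

If $\ell=2f$, then $N\mid f$, and $x\mapsto fq'(x)$ is a homomorphism of order two. It is the pairing with an element $z$ of order two, which is therefore orthogonal to all isotropic elements. Moreover
\[
\sum_{x\in D}\be((1+f)q'(x))=\be(-q'(z))\sum_{x\in D}\be(q'(x)).
\]
Since $\chi(1+f)=1$, formula \eqref{gauss} shows that $z$ is isotropic.

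Now $c(M)=\sum_I\mu(0,I)$, summed over the isotropic subgroups $I$ of $D$, and only those killed by $p$ contribute. This family is stable under taking subgroups and under $I\mapsto I+\langle z\rangle$. By Weisner's theorem, the terms with a given value of $I+\langle z\rangle$ add up to zero.
\end{proof}

\begin{prop}\label{proj}
We have $E_L\subset\omega_m^K$ for $L\in\cP$. For every $\varphi\in\omega_m$ and every sufficiently large lattice $Y$,
\begin{equation}\label{eproj}
e_K\varphi=\sum_{L\in\cP,\ L\subset Y}c(L^\vee)\,e_L\varphi .
\end{equation}
\end{prop}

\begin{proof}
Since $p\mid N$, the group $K$ has an Iwahori factorization. Its three factors are given by
\[
b_{ij}\in N\Z_p,\qquad (a-1)_{ij}\in Nt_j\Z_p,\qquad c_{ij}\in Nt_it_j\Z_p .
\]
For a function $\alpha$ on $V^{2m}$, set
\[
\Op(\alpha)\varphi(x)=\int_{V^m}\alpha(x,t\xi)\,\be((x,\xi))\,\hat\varphi(\xi)\,d\xi .
\]
Then $e_L=\Op(1_{(L^\vee)^{2m}})$.

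Suppose first that $\chi$ is trivial on $1+N\Z_p$. By \eqref{weil}, the three factors fix $E_L$. Averaging over them in turn imposes the integrality of $Nq$ on the span of the $x_i$, of all $N(x_i,t_j\xi_j)$, and of $Nq$ on the span of the $t_j\xi_j$. Hence $e_K=\Op(1_X)$, where $X$ is the set of $y\in V^{2m}$ such that $Nq$ is integral on the $\Z_p$-span $\langle y\rangle$.

Take $Y$ so large that $Y^\vee\in\cQ$. Then $Y^\vee+\langle y\rangle$ lies in $\cQ$ exactly when $y\in X\cap(N^{-1}Y)^{2m}$. So \eqref{mob} gives
\[
\sum_{Y^\vee\subset M\in\cQ}c(M)1_{M^{2m}}=1_X\cdot1_{(N^{-1}Y)^{2m}} .
\]
Apply $\Op$ and evaluate at $\varphi$. The right side gives $e_K\varphi$ as soon as $(N^{-1}Y)^m$ contains $t\cdot\mathrm{supp}\,\hat\varphi$ and $\mathrm{supp}\,e_K\varphi$. By Lemma \ref{cone}, the left side gives the sum in \eqref{eproj}.

Suppose now that $\chi$ is nontrivial on $1+N\Z_p$. Then $\cP$ is empty by \eqref{gauss}, and we must show that $e_K=0$. We have $p=2$ and $8\nmid N$, so the $t_i$ are units and we may take $t=1$. Doubling $N$ if necessary, we may assume $\chi(1+Nz)=(-1)^z$. Then $\chi(\det(1+NZ))=(-1)^{\Tr Z}$. The same computation gives $e_K=\Op(1_{X'})$, where $X'$ is defined as $X$ was, except that
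\[
N(x_i,\xi_j)\equiv\delta_{ij}/2\mod\Z_2 .
\]
At a point of $X'$, the Gram matrix of the $2m$ vectors, multiplied by $2N$, is invertible modulo $2$. Since $2m>\dim V$, the set $X'$ is empty.
\end{proof}

\subsection{Large degree}

For $L\in\cP$, let $E_L^\circ$ be the orthogonal complement in $E_L$ of the sum of the $E_M$ with $M\supsetneq L$ even. All such $M$ lie in $\cP$.

\begin{lem}\label{large}
If $m$ is sufficiently large, then
\[
\omega_m^K=\bigoplus_{L\in\cP}E_L^\circ\qquad\text{and}\qquad E_L=\bigoplus_{L\subset M\in\cP}E_M^\circ .
\]
\end{lem}

\begin{proof}
The spaces span, by Proposition \ref{proj} and induction on $|D_L|$. It remains to prove their independence. Let $L\neq L'$.

If $L+L'$ is even, then $e_Le_{L'}=e_{L+L'}$, so $E_L^\circ$ and $E_{L'}^\circ$ are orthogonal.

Otherwise $[L':L'\cap L^\vee]=p^i$ with $i\geq1$. An $L'$-periodic function on $V$ has at most the fraction $p^{-i}$ of its squared norm on $L^\vee$. Using the last $m-n$ variables, we get $\|e_Le_{L'}\|\leq p^{-i(m-n)/2}$. We also have $L'\subset p^{-i}L^\vee$, and hence $L'\supset NL'^\vee\supset Np^iL$. So for given $L$ and $i$ there are at most $C^i$ such lattices $L'$, where $C$ depends only on $p$, $r$ and $N$.

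For any finite family $f_L\in E_L^\circ$, it follows that
\[
\Big\|\sum f_L\Big\|^2\geq\Big(1-\sum_{i\geq1}C^ip^{-i(m-n)/2}\Big)\sum\|f_L\|^2 .
\]
The factor on the right is positive for large $m$.
\end{proof}

\subsection{A character formula}

Let $g\in G_n(\Q_p)$ stabilize $\Lambda_p$. We also regard $g$ as an element of $G_m(\Q_p)$. For $h\in H_L$, define $\nu_m(L,h,g)$ by
\begin{equation}\label{nuloc}
\sum_{L\subset M\in\cP,\ hM=M}\nu_m(M,h,g)=\Tr(hg\mid E_L),
\end{equation}
with $E_L$ taken in degree $m$. For a locally constant function $\nu$ on $H_L$, let $\langle\nu,\sigma\rangle_L$ be the trace of the average of $\nu(h)\sigma(h)$ over $H_L$.

\begin{thm}\label{char}
If $\ex(\sigma)<n-r+1$, then
\[
\Tr\big(g\mid\Theta_n(\sigma)^K\big)=\sum_{L\in H\backslash\cP}\langle\nu_n(L,\cdot,g),\sigma\rangle_L .
\]
\end{thm}

\begin{proof}
Let $A(u)$ and $B(u)$ be the left and right sides in degree $m=n+u$.

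For large $u$, Lemma \ref{large} shows that $\nu_m(L,h,g)=\Tr(hg\mid E_L^\circ)$. It also shows that $\omega_m^K$ is the sum, over $H\backslash\cP$, of the representations compactly induced from the $H_L$-modules $E_L^\circ$. By Frobenius reciprocity, $A(u)=B(u)$ for large $u$.

The right side of \eqref{nuloc} in degree $n+u$ is its value in degree $n$ multiplied by $|D_L^h|^u$. So $B(u)$ is a polynomial in $p^u$ for all $u\geq0$. It now suffices to prove that
\begin{equation}\label{laurent}
A(u)=\sum_{-\infty<j\leq J}a_jp^{ju}\quad\text{for all }u\geq0,\qquad\text{with }\sum|a_j|<\infty .
\end{equation}
Indeed, the coefficients of such a series are determined by its values for large $u$, and so $A(0)=B(0)$.

Fix a lattice $Y_0$, and put $\Delta(h)=[Y_0:Y_0\cap hY_0]^{-1}$. The matrix coefficients of $\omega_m$ on $H$ are $O(\Delta^m)$. Those of $\sigma$ are $O(\Xi\Delta^{-\ex(\sigma)})$ by the Langlands classification, where $\Xi$ is Harish-Chandra's function. By the Cartan decomposition, $\Xi\Delta^s$ is integrable for $s>r-1$. Hence products of matrix coefficients of $\omega_m$ and $\sigma$ are integrable for $m\geq n$.

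For a representative $L$ of an orbit, choose an open normal subgroup $U$ of $H_L$ acting trivially on $E_L$ in every degree, and let $e_U$ be the average over $U$. Let $\iota_L:E_L\otimes\sigma^U\to\Theta_m(\sigma)^K$ be the natural map. In the other direction, put
\[
\beta_L(\varphi\otimes v)=\int_He_Lh\varphi\otimes e_Uhv\;dh .
\]
This integral converges absolutely in the finite-dimensional space $E_L\otimes\sigma^U$, and it factors through $\Theta_m(\sigma)$.

In $\Theta_m(\sigma)$, the class of $e_{h^{-1}L}\varphi\otimes v$ equals $\iota_L(e_Lh\varphi\otimes e_Uhv)$. Tensor \eqref{eproj} with $v$, group the lattices into orbits, and let $Y$ exhaust $V$. By dominated convergence we obtain
\[
\mathrm{id}=\sum_{L\in H\backslash\cP}\frac{c(L^\vee)}{\vol(H_L)}\,\iota_L\beta_L\qquad\text{on }\Theta_m(\sigma)^K .
\]
Since $\Tr(g\iota_L\beta_L)=\Tr(\beta_Lg\iota_L)$, this gives
\[
A(u)=\sum_{L\in H\backslash\cP}\frac{c(L^\vee)}{\vol(H_L)}\int_H\Tr(\omega_n(hg)e_L)\,w_L(h)^u\,\Tr(\sigma(h)e_U)\,dh .
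\]
Here $w_L(h)$ is the trace of $he_L$ in one of the last $u$ variables. Integrating its kernel over the diagonal, we find
\[
w_L(h)=\vol\{x\in L^\vee\mid hx-x\in L\}/\vol(L).
\]
This is an integral power of $p$, and it is at most $|D_L|$. Splitting the integrals according to the value of $w_L$ proves \eqref{laurent}.
\end{proof}

\begin{lem}\label{unram}
Theorem \ref{char} also holds for $p\nmid N$. That is, $\dim\Theta_n(\sigma)^{G(\Z_p)}$ is the sum of $\dim\sigma^{H_M}$ over the orbits of even unimodular lattices $M$ in $V$.
\end{lem}

\begin{proof}
Let $L$ have level dividing $p$. We claim that the functions $1_{M^n}$, with $M\supset L$ even unimodular, form a basis of $E_L^{G(\Z_p)}$. Granting this, \eqref{nuloc} shows that the average of $\nu_n(L,h,g)$ over $G(\Z_p)$ is $1$ for unimodular $L$ and $0$ otherwise. The lemma then follows by averaging Theorem \ref{char} at level $p$.

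The group $D_L$ is a quadratic space over $\F_p$, and its totally isotropic subspaces have dimension at most $r<n$. An invariant function $\varphi$ on $D_L^n$ is supported on tuples spanning such subspaces. The tuples spanning a given subspace form one $\GL(n)$-orbit. So the invariant functions $1_{M^n}$ are independent. After subtracting a combination of them, we may assume that $\varphi$ vanishes on all tuples spanning a subspace $J$ with $J=J^\perp$.

If $\varphi\neq0$, choose $x$ in its support with maximal span $J$, and arrange that $x_n=0$. The function $y\mapsto\varphi(x_1,\dots,x_{n-1},y)$ is $J$-periodic and supported on $J$, so it is a nonzero multiple of $1_J$. By invariance under the last $\SL(2,\Z_p)$, it is proportional to its Fourier transform. This forces $J=J^\perp$, a contradiction.
\end{proof}

\begin{lem}\label{irr}
If $\ex(\sigma)<n-r+1$, then $\Theta_n(\sigma)$ is irreducible or zero.
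\end{lem}

\begin{proof}
We descend from large degree, where (L5) applies. Let $m>n$ and $\varrho=\chi|\cdot|^{r-m}$. Since $r-m<-\ex(\sigma)$, (L2) shows that the first $\varrho$-derivative of $\Theta_m(\sigma)$ is the semisimplification of $\Theta_{m-1}(\sigma)$, and that the first $\varrho$-derivative of $\Theta_{m-1}(\sigma)$ vanishes. If $\Theta_m(\sigma)$ is irreducible or zero, the same therefore holds for $\Theta_{m-1}(\sigma)$ by (L4).
\end{proof}

\section{Modular forms of low weight and theta series}\label{global}

Throughout this section, $0<r<n$, $k_r\geq n+1$ and $d=2(n-r)+1$.

\subsection{Theta lifts and their parameters}

For $m\geq r$, let $\cM_m\supset\cS_m$ be the $G_m(\A_\fin)$-modules of modular forms and cusp forms of degree $m$, weight $(k_1,\dots,k_r,r,\dots,r)$ and arbitrary level. For $m=r$ we take $\cM_r=\cS_r$.

We recall the following from \cite{We1}. The constant term of a form in $\cM_m$ along $\GL(c)\times G_{m-c}$ vanishes for $c>m-r$, because $k_r>r$. For $c\leq m-r$ it transforms under $\GL(c,\R)$ by $\det^r$, so its normalized exponent is $r-m+(c-1)/2<0$. Hence $\cM_m$ consists of square-integrable forms, and it is semisimple. For $m>r$, the case $c=1$ gives the Siegel operator
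\[
\Phi:\cM_m\longrightarrow\bigoplus_\chi\chi|\cdot|^{r-m}\rtimes\cM_{m-1},\qquad\ker\Phi=\cS_m,
\]
where $\chi$ runs over the Hecke characters of finite order.

Let $V$ be positive definite of dimension $2r$ over $\Q$. Let $\cA_V$ be the space of smooth functions $f:H(\A_\fin)\to\tau_r$ with $f(\gamma h)=\tau_r(\gamma)f(h)$ for $\gamma\in H(\Q)$. We identify its irreducible submodules $\sigma$ with automorphic representations having $\sigma_\infty=\tau_r$. By \cite{KV}, $\tau_r$ occurs in degree $m$ exactly when $m\geq r$, and it then corresponds to the lowest weight module generated by a form in $\cM_m$. So theta series define a map
\[
\vartheta_m:\bigoplus_V(\omega_m\otimes\cA_V)_{H(\A_\fin)}\longrightarrow\cM_m .
\]
Let $\cT_m$ be its image, and let $\cT_m^\chi$ be the contribution of the spaces with $\chi_V=\chi$. By (L1), each $\theta_m(\sigma)$ is irreducible or zero.

Since $V$ is anisotropic, $\Phi$ acts on theta series by setting one variable equal to zero. Thus $\Phi\theta_m(\sigma)$ lies in $\chi_V|\cdot|^{r-m}\rtimes\theta_{m-1}(\sigma)$, and it is nonzero if $\theta_{m-1}(\sigma)$ is.

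Put $I=\{\pm(k_i-i)\mid1\leq i\leq r\}$.

\begin{lem}\label{param}
(i) Let $\psi'=\boxplus\Pi_i[d_i]$ have infinitesimal character $I$. Then $d_i\leq b_r$, and no $\Pi_i$ is a character. If $b_r\leq d$ and $\chi^2=1$, then $L^S(s,\psi'\otimes\chi)$ is finite and nonzero at $s=n-r+1$.

(ii) For each irreducible $\sigma\subset\cA_V$ there is such a parameter $\psi_\sigma$ with $L^S(s,\sigma)=L^S(s,\psi_\sigma\otimes\chi_V)$. If $\theta_n(\sigma)\neq0$, its parameter is $\chi_V[d]\boxplus\psi_\sigma$.
\end{lem}

\begin{proof}
(i) Each summand contributes strings of $d_i$ consecutive numbers to $I$. All $k_i-i$ are at least $2$, so such a string comes from $d_i$ equal entries of the weight. A self-dual character would give a string centered at $0$, which is impossible. If $b_r\leq d$, the value in question is a product of values of entire cuspidal $L$-functions at real points $\geq1$. These are nonzero \cite{JS}.

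(ii) Take $m$ large. By (G3), $\theta_m(\sigma)\neq0$, and its $L$-function twisted by $\chi_V$ has a pole at $m-r+1$. So its parameter contains $\chi_V[d']$ with $d'\geq2(m-r)+1$. Its Satake parameters have absolute value at most $p^{m-r}$, so equality holds. Let $\psi_\sigma$ be the sum of the other summands. The infinitesimal character of $\theta_m(\sigma)$ is the union of $I$ and $\{r-m,\dots,m-r\}$, so that of $\psi_\sigma$ is $I$. The remaining assertions follow from (G3) and strong multiplicity one.
\end{proof}

\subsection{The dimension of the space of theta series}

\begin{prop}\label{dimtheta}
If $b_r\leq d$, then $\vartheta_n$ is injective, and $\dim\cT_n^{K_0}=T_r$ for every $K_0$.
\end{prop}

\begin{proof}
Let $\sigma\subset\cA_V$ be irreducible. Local $L$-factors have no zeros. So Lemma \ref{param} and (G3) show that
\begin{equation}\label{nonzero}
\theta_n(\sigma)\neq0\quad\text{whenever }\Theta_n(\sigma_p)\neq0\text{ for all }p .
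\end{equation}

We claim that $\ex(\sigma_p)<n-r+1$ for every $\sigma$ and $p$. Since $\tau_r\otimes\det\cong\tau_r$, twisting by $\det$ at any finite set of primes yields another constituent of $\cA_V$, with the same exponents. By (L1) we may therefore assume that all local lifts are nonzero. Then $\pi=\theta_n(\sigma)$ is nonzero, and all $d_i$ in its parameter are at most $d$. Now (L3) and (G1) give $\ex(\sigma_p)\leq\ex(\pi_p)<d/2$, which proves the claim.

Hence Section \ref{local} applies at every prime. By Lemma \ref{irr}, the source of $\vartheta_n$ is
\[
\bigoplus_V\bigoplus_\sigma\mathrm{Hom}(\sigma,\cA_V)\otimes{\bigotimes_p}'\,\Theta_n(\sigma_p),
\]
where each restricted tensor product is irreducible or zero. The nonzero ones are pairwise inequivalent: Lemma \ref{param} recovers $\chi_V$, and then (L1) and the Hasse principle recover $V$ and $\sigma$. Since \eqref{nonzero} holds for every embedding of $\sigma$ in $\cA_V$, the map $\vartheta_n$ is injective.

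We now multiply the formulas of Theorem \ref{char} and Lemma \ref{unram} over all primes, and average over $g\in K_0$. The recursion \eqref{nuloc} is multiplicative over primes. So $\dim\cT_n^{K_0}$ is the sum of $\langle\nu(L,\cdot),\cA_V\rangle_L$ over the genera of lattices $L$ of level dividing $N$, where the bracket refers to the adelic stabilizer of $L$. As a module over that stabilizer, $\cA_V$ is the sum of the representations induced from $\tau_r|_{\rO(L')}$, with $L'$ running over the classes in the genus. Frobenius reciprocity gives \eqref{T}.
\end{proof}

\subsection{When theta series span}

\begin{lem}\label{pole}
Let $m\geq r$, and let $\pi\subset\cS_m$ be irreducible. If $\pi$ and $\chi$ satisfy the hypothesis of (G4), then $\pi\subset\cT_m^\chi$.
\end{lem}

\begin{proof}
Let $(a,a')$ be the signature of the space given by (G4), so that $a+a'\leq2r$. Some $\mathrm U(m)$-type $\kappa$ of $\pi_\infty$ occurs in the joint harmonics \cite{Ho}. By \cite{KV}, the positive entries of $\kappa-(a-a')/2$ then form a diagram whose first two columns have total length at most $a$. But every type of the lowest weight module $\pi_\infty$ has $\kappa_r\geq k_r\geq r+2$. Hence $(a,a')=(2r,0)$. The lift of $\pi$ is therefore cuspidal, with component $\tau_r$ at infinity, and it lifts back to $\pi$ by (G4).
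\end{proof}

\begin{lem}\label{res}
We have $\cM_m=\cT_m+\cS_m$ for $m\geq r$.
\end{lem}

\begin{proof}
We prove by induction on $m>r$ that $\Phi\cM_m=\bigoplus_\chi\Phi\cT_m^\chi$. Let $\cU^\chi\subset\cM_{m-1}$ be the module spanned by the values of the $\chi$-components of $\Phi\cM_m$. It contains $\cT_{m-1}^\chi$. We first show that the two are equal.

Suppose that $m-1>r$. The constant terms of $\cM_m$ along $\GL(2)\times G_{m-2}$ are invariant under $\SL(2,\R)$, and hence under $\SL(2,\A)$ by strong approximation. So $\Phi\cU^\chi$ has only a $\chi$-component. By induction,
\[
\cU^\chi=\cT_{m-1}^\chi+(\cU^\chi\cap\cS_{m-1}).
\]
For $m-1=r$ this equality is trivial.

Let $\pi\subset\cU^\chi\cap\cS_{m-1}$ be irreducible. Then $\chi|\cdot|^{r-m}\otimes\pi$ occurs in the constant term of a square-integrable automorphic form. By Langlands' description of the residual spectrum for a maximal parabolic subgroup \cite[IV.3.11, V.3.13]{MW}, we have $\chi^2=1$, and the Eisenstein series of $\chi|\cdot|^s\rtimes\pi$ has a pole at $s=m-r$. Lemma \ref{pole}, in degree $m-1$, gives $\pi\subset\cT_{m-1}^\chi$. Thus $\cU^\chi=\cT_{m-1}^\chi$.

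Write $\cT_{m-1}^\chi$ as a direct sum of nonzero lifts $\theta_{m-1}(\sigma)$. By (L4), the socle of $\chi|\cdot|^{r-m}\rtimes\theta_{m-1}(\sigma)$ is $\Phi\theta_m(\sigma)$. Since $\Phi\cM_m$ is semisimple, it lies in the sum of these socles. This completes the induction.
\end{proof}

\begin{prop}\label{span}
We have $\cM_n=\cT_n$ if and only if $b_r<d$.
\end{prop}

\begin{proof}
The lowest weight module of weight $\bk(r)$ is the module $A_{\mathfrak q}(\lambda)$ with Levi subgroup $\mathrm U(1)^r\times\Sp(n-r,\R)$ and holomorphic $\mathfrak q$. The noncompact factors of the Levi subgroup are determined by the module \cite{VZ}.

Suppose that $b_r<d$, and let $\pi\subset\cS_n$ be irreducible. By (G2), its parameter is $\Pi_0[d]\boxplus\psi'$, where $\Pi_0[d]$ contributes the string $\{r-n,\dots,n-r\}$. If $\Pi_0$ were not a character, it would also contribute a string of length $d$ to $I$, contrary to $b_r<d$. So $\Pi_0$ is a character $\chi$. By Lemma \ref{param} (i), $L^S(s,\pi\times\chi)$ has a pole at $n-r+1$. Lemmas \ref{pole} and \ref{res} now give $\cM_n=\cT_n$.

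Suppose that $b_r\geq d$. Choose a string of length $d$ among the $k_i-i$. Let $l$ be its center, and let $l_1,\dots,l_{r-d}$ be the remaining numbers. Take a non-CM elliptic newform $f$ of weight $l+1$, an imaginary quadratic field with character $\eta$, and an inert prime $\ell$ at which $f$ is unramified. Choose Hecke characters of this field, trivial on $\A^\times$, with infinity types $(z/\bar z)^{l_i}$. We may prescribe their components at $\ell$ so that their automorphic inductions $\Pi_i$ are supercuspidal and pairwise inequivalent at $\ell$. Then
\[
\psi=(\mathrm{Ad}f\otimes\eta^{r-d})[d]\boxplus\Pi_1\boxplus\dots\boxplus\Pi_{r-d}
\]
is a discrete parameter for $G$.

The packet of $\psi_\infty$ contains the lowest weight module of weight $\bk(r)$, obtained by taking the unitary factors compact and $\mathfrak q$ holomorphic. The global component group $(\Z/2\Z)^{r-d}$ injects into that of the Langlands parameter attached to $\psi_\ell$. By \cite[Proposition 7.4.1]{A2}, all its characters are therefore realized in the packet at $\ell$. So the multiplicity formula can be satisfied, and $\psi$ occurs in $\cM_n$. It has no summand $\chi[d]$, and hence does not occur in $\cT_n$ by Lemma \ref{param} (ii).
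\end{proof}

Propositions \ref{dimtheta} and \ref{span} prove Theorem \ref{t2}.

\section{Dimension formula at the boundary weight}

\subsection{Main theorem}

Let $K_0$, $\Gamma$ and $T_r$ be as in Section \ref{general}. As in \cite{W}, we assume that an element of $\Gamma$ having a unipotent positive power is itself unipotent. Neat groups satisfy this assumption. Let $k_n=n+1$, and let $j_0$ be the number of entries of $\bk$ equal to $n+1$. The next lemma combines results of \cite{H} and \cite{W}.

\begin{lem}\label{euler}
With $\bk(0)=(0,\dots,0)$, we have
\[
P_\Gamma(\bk)=\dim S_{\bk}(\Gamma)+\sum_{j=1}^{j_0}(-1)^{j(j+1)/2}\dim M_{\bk(n-j)}(\Gamma).
\]
\end{lem}

\begin{proof}
Let $f_{\bk}$ be a pseudo-coefficient of the holomorphic discrete series of weight $\bk$. We apply the invariant trace formula to $f_{\bk}\otimes\vol(K_0)^{-1}1_{K_0}$. The proofs of \cite[Propositions 3.3 and 5.3]{W} show that its geometric side is one polynomial in $\bk$ on the whole range $k_n\geq n+1$. They use the condition $k_n>n+1$ only on the spectral side. So the geometric side is $P_\Gamma(\bk)$.

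The infinitesimal character is regular. By \cite[\S3]{A1}, the spectral side is therefore $\sum_\pi m(\pi,\Gamma)\Tr\pi(f_{\bk})$, where $m(\pi,\Gamma)$ is the multiplicity in the discrete spectrum. Let $W_\lambda$ be the finite-dimensional representation with highest weight $\lambda=\bk-(n+1,\dots,n+1)$. For unitary $\pi$ we have (see \cite{H})
\[
\Tr\pi(f_{\bk})=\sum_i(-1)^i\dim H^{n(n+1)/2,\,i}(\mathfrak g,\mathrm U(n);\pi\otimes W_\lambda).
\]
By \cite[\S\S5--6]{VZ}, the modules that contribute are the $A_{\mathfrak q}(\lambda)$ with holomorphic $\mathfrak q$ and Levi subgroup $\mathrm U(1)^{n-j}\times\Sp(j,\R)$, where $0\leq j\leq j_0$. Each contributes one dimension, in degree $i=j(j+1)/2$.

For $j=0$ the multiplicity is $\dim S_{\bk}(\Gamma)$. For $j>0$ the module has lowest weight $\bk(n-j)$. All modular forms of that weight are square-integrable, so the multiplicity is $\dim M_{\bk(n-j)}(\Gamma)$.
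\end{proof}

\begin{thm}\label{main}
Under the above assumptions, if $b_{n-1}\leq3$, then
\[
\dim S_{\bk}(\Gamma)=P_\Gamma(\bk)-\sum_{j=1}^{j_0}(-1)^{j(j+1)/2}\,T_{n-j}+X_\Gamma ,
\]
where $X_\Gamma$ is the codimension of the space of theta series in $M_{\bk(n-1)}(\Gamma)$. If $b_{n-1}\leq2$, then $X_\Gamma=0$. If $b_{n-1}=3$, then $X_{\Gamma_n(N)}>0$ for all sufficiently divisible $N$.
\end{thm}

\begin{proof}
The forms of weight $\bk(0)$ are the constants, which we regard as theta series of rank zero. For $2\leq j<n$ we have $b_{n-j}\leq3<2j+1$. So Propositions \ref{dimtheta} and \ref{span} give $\dim M_{\bk(n-j)}(\Gamma)=T_{n-j}$. For $j=1<n$ we have $d=3$. Proposition \ref{dimtheta} then gives $\dim M_{\bk(n-1)}(\Gamma)=T_{n-1}+X_\Gamma$, and Proposition \ref{span} gives the assertions on $X_\Gamma$. It remains to substitute into Lemma \ref{euler}.
\end{proof}

Theorem \ref{t1} is the case $t=1$, $K_0=K(N)$.

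\subsection{Degree three}

\begin{proof}[Proof of Theorem \ref{t3}]
Theorem \ref{t1} gives $\dim S_4(\Gamma_3(p))=P+T_2+T_1-1$, and $P$ is the first line of the asserted formula \cite[\S1.2]{W}. Since $\tau_r$ is induced from $\SO(2r)$, we may compute \eqref{T} with proper classes and the groups $\SO(L)$. The inducing representations are $z^3$ for $r=1$ and $\mathrm{Sym}^4\boxtimes1$ for $r=2$. On unit quaternions of order $1,2,3$ modulo $\pm1$, the traces of $\mathrm{Sym}^4$ are $5,1,-1$.

\emph{Rank two.} Lattices of level $p$ exist only for $p\equiv3\bmod4$. There are then $h(-p)$ proper classes, with $|D_L|=p$ and $\SO(L)=\{\pm1\}$. This gives $T_1=R_p$ in that case.

\emph{Rank four, determinant $p^2$.} Here $D_L\cong\F_{p^2}$ is anisotropic, so $\nu(L,\gamma)=|D_L^\gamma|^3$. We use the arithmetic of the quaternion algebra ramified at $p$ and $\infty$ (see \cite{V}). The proper classes are the pairs of ideal classes of a maximal order, modulo simultaneous multiplication by the prime ideal above $p$. The automorphisms are $x\mapsto\alpha x\beta^{-1}$, where $\alpha$ and $\beta$ are both units or both of norm $p$.

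Give each element of an order $\mathcal O$ the weight $1/|\mathcal O^\times|$, and sum over the ideal classes. By Eichler's formulas, the units with a given residue $z\in\F_{p^2}$ have total weight $(p-1)/24$ for $z=\pm1$, weight $\epsilon_4/4$ for $z$ of order $4$, and weight $\epsilon_3/6$ for $z$ of order $3$ or $6$. A pair of units with residues $z,z'$ fixes all of $D_L$ if $z'=z^p$, and only $0$ otherwise. So the units contribute $\frac12(A_pB_p+(p^6-1)C_p)$.

The elements of norm $p$ have trace zero and total weight $\mathrm H(4p)/2$. A pair of them acts on $D_L$ as a reflection. They contribute $p^3\mathrm H(4p)^2/8$.

\emph{Rank four, determinants $p$ and $p^3$.} These occur only for $p\equiv1\bmod4$, and they correspond to each other by rescaled duality. We have $\SO(L)=\{\pm1\}\times\mathcal O^1/\{\pm1\}$, where $\mathcal O$ is a maximal order in the totally definite quaternion algebra over $\Q(\sqrt p)$ unramified at all finite places. Weight each element of the second factor by the inverse of that factor's order, and sum over the proper classes. The elements of order $1,2,3$ then have total weights
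\[
\tfrac12\zeta_{\Q(\sqrt p)}(-1),\qquad\tfrac18h(-4p),\qquad\tfrac16h(-3p),
\]
which are the terms of the class number formula (see \cite{Ki,V}). No other orders occur.

For determinant $p$, the second factor acts trivially on $D_L$. For determinant $p^3$, it acts by the adjoint action on $D_L\cong\mathfrak{sl}_2(\F_p)$, and the even lattices properly containing $L$ correspond to the isotropic lines. Adding the values of $\nu$ for the two determinants, we obtain
\[
\begin{array}{c|ccc}
\text{order of }\gamma&1&2&3\\ \hline
\gamma&p^9-p^4&0&2\epsilon_3p^3\\
-\gamma&1-p&p^6-1&2\epsilon_3
\end{array}
\]
Averaging the two rows and multiplying by the weights and traces gives $R_p$.
\end{proof}

For $N=3$, the only lattices are $A_2$ and $A_2\oplus A_2$. The first gives $T_1=(3^3-1)/2=13$. For the second, the Weyl group acts trivially on $D_L$, and its invariants in $\tau_2$ form a line fixed by $\rO(L)$. So $T_2$ is the number of $\rO(L)$-orbits in $D_L^3$, which is $14\cdot15/2=105$. Hence
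\[
\dim S_4(\Gamma_3(3))=1703+105+13-1=1820 .
\]

\end{document}
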